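\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{problem}[theorem]{\bf Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\dd}{\frac{p-1}{2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\re}{Re}

\title{The degree gap for polynomials of range sum $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss, Mark\'o, Nagy and Somlai showed that for large $p$ there are, up to affine transformations, two polynomials over $\F_p$ of degree $\dd$ whose values, taken in $[0,p-1]$, add up to $p$. We prove that these are the only non-constant polynomials of range sum $p$ and degree at most $(\frac23-\varepsilon)p$. This confirms their stability conjecture with every constant below $\frac23$. With the constant $\frac23$ itself the conjecture fails for $p\equiv2\pmod3$. We also give an elementary linear gap that is valid for all odd primes.
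\end{abstract}

\section{Introduction}
By a theorem of R\'edei and Megyesi \cite{redei}, $p$ non-collinear points of the affine plane over $\F_p$ determine at least $\frac{p+3}{2}$ directions. Lov\'asz and Schrijver \cite{LS} found the extremal sets, and G\'acs \cite{gacs} showed that all other non-collinear sets determine more than $\lfloor 2\frac{p-1}{3}\rfloor$ directions. The projection polynomials of Kiss and Somlai \cite{KS}, which count the points on the lines of a parallel class, lead to similar questions about a single polynomial.

Let $P\in\F_p[x]$ have degree less than $p$, and let $[P(x)]\in\{0,\dots,p-1\}$ represent its value at $x$. The \emph{range sum} of $P$ is $\sum_{x\in\F_p}[P(x)]$. Somlai \cite{somlai} proved that a non-constant polynomial of range sum $p$ has degree at least $\dd$. Kiss, Mark\'o, Nagy and Somlai \cite{KMNS} proved that for $p\ge520219910$ the only ones of degree $\dd$ are those listed in Theorem \ref{thm:main} below, and Mark\'o \cite{marko} extended this to $p>23$. Beyond the minimal degree, Mark\'o and Somlai \cite{MS} excluded the single value $\frac{p+1}{2}$ for large $p$, and gave examples of degree $\frac{2(p-1)}3$. The following question was raised in \cite{KMNS}, with the conjecture that $C=\frac23$ works for large $p$.

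\begin{problem}\label{prob}
Is there a constant $C>\frac12$ such that every other non-constant polynomial of range sum $p$ has degree at least $C(p-1)$?
\end{problem}

Our main result answers this question with every $C<\frac23$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and let $p>p_0(\varepsilon)$ be a prime. The non-constant polynomials over $\F_p$ of range sum $p$ and degree at most $(\frac23-\varepsilon)p$ are the following, where $a\in\F_p$.
\begin{enumerate}[label=(\roman*)]
\item $\pm(x-a)^{\dd}+1$,
\item $\frac{p+1}{2}\big(\pm(x-a)^{\dd}+1\big)$.
\end{enumerate}
\end{theorem}

The degree $\lfloor 2\frac{p-1}{3}\rfloor$ occurs for every $p\ge5$, see Proposition \ref{prop:cubic}. Hence a constant $C$ works in Problem \ref{prob} for all large primes if and only if $C<\frac23$. Our proof gives no value for $p_0(\varepsilon)$, and it leaves open whether $\lfloor 2\frac{p-1}{3}\rfloor$ is exactly the second smallest degree. A smaller gap holds with no condition on the size of $p$.

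\begin{theorem}\label{thm:all}
Let $p$ be an odd prime. If $P$ has range sum $p$ and $\deg P>\dd$, then $\deg P\ge\frac{10p-6}{19}$.
\end{theorem}

Theorem \ref{thm:main} rests on a statement about the distribution of the values, in which larger range sums are also allowed. Let $N_m$ denote the number of $x\in\F_p$ with $[P(x)]=m$.

\begin{theorem}\label{thm:moment}
Fix $k\ge1$ and $\theta>\frac13$. For infinitely many primes $p$, let a polynomial of range sum at most $kp$ and degree at most $(1-\theta)p$ be given, and assume that $N_m/p\to\delta_m$ for every $m\ge0$. Then only finitely many $\delta_m$ are nonzero, and
\[
\sum_m\delta_m(m-\bar m)^3=0,\qquad\text{where }\ \bar m=\sum_m m\delta_m .
\]
\end{theorem}

We close this section with a plan of the paper. Section 2 contains two elementary lemmas in the tradition of R\'edei's lacunary polynomials \cite{redei} and of Bir\'o's work on two-valued polynomials \cite{biro}. They imply Theorem \ref{thm:all}. Theorems \ref{thm:moment} and \ref{thm:main} are proved in Section 3. First we show that our polynomials satisfy a fixed algebraic differential equation. This step is a form of Stepanov's method. Interpolation with unknown derivatives was used for Reed--Solomon codes by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}, see also \cite{jeronimo}. Next we construct a measure on the \emph{complex} solutions of the equation that has the same distribution of values. The study of these solutions through their radius of convergence is inspired by Brunella's work on foliations \cite{brunella}. Their isolated singularities turn out to be square root branch points, and the third moment is computed from these. Section 4 contains the extremal construction, and Section 5 some open problems.

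\section{Basic ideas and notation}
We write $u=x^p-x$, $d=\deg P$ and $\beta=\sum_{m\ge2}N_m$. The degree of a rational function is that of its numerator minus that of its denominator.

\subsection{Multiplicities of the values}
\begin{lemma}\label{lem:counts}
Let $P$ be non-constant with range sum $p$. Then $p-1-d\le N_0\le d$ and $d\ge\dd$. If $d>\dd$, then $N_m\le2d+1-p$ for every $m\ge2$.
\end{lemma}
\begin{proof}
The polynomial $F=\prod_{c\in\F_p}(x-c)^{[P(c)]}$ is monic of degree $p$. Comparing residues gives $F'/F=-P/u$. Thus $\deg F'=d$ and $\deg(F-u)=d+1$. Since $F-u$ vanishes on the support of $P$, we get $p-N_0\le d+1$. The polynomial $F'+P=-P(F-u)/u$ has degree $2d+1-p$, and it takes the value $m$ wherever $[P]=m\ge2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p$ be odd and let $\dd<d<p$.
\begin{enumerate}[label=(\roman*)]
\item We have $3d+2\beta\ge2p$.
\item If $p>3$ and $d<\frac{2(p-1)}{3}$, then $N_0+4\beta>2(p-d)$.
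\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=A_0A_1B$, $P=A_0P_0$ and $P-1=A_1P_1$, where $A_i=\prod_{P(c)=i}(x-c)$, so that $\deg B=\beta$. Put
\[
S=1-2P,\qquad q=\frac{S^2-1}{u}=\frac{4P_0P_1}{B},\qquad y=Sq'-2qS'=\frac{Y}{B^2},
\]
where $Y$ is a polynomial. Differentiating $S^2-1=uq$ and eliminating $u$, we obtain
\begin{equation}\label{eq:ric}
q'+q^2=Sy .
\end{equation}
As $\deg q=2d-p\ge1$, it follows that $y\ne0$ and $\deg y=3d-2p$. Hence $\deg Y=3d-2p+2\beta\ge0$, which is (i).

For (ii) assume that $N_0+4\beta\le2(p-d)$. Put $\lambda=y'/y$ and $z=3q'-2q\lambda$. Differentiating \eqref{eq:ric} and using $S'=(Sq'-y)/(2q)$, we get
\begin{equation}\label{eq:z}
qz=-2q''+\frac{q'^2-y^2}{q}+2q'\lambda .
\end{equation}
Here $\deg y\le-3$, so $\deg z\le-2$. By \eqref{eq:ric},
\[
B^2Y(z-3y)=-6PY^2-48(P_0P_1)^2Y-8P_0P_1(Y'B-2YB').
\]
This polynomial is divisible by $P_0$, and its degree is less than $4\beta+3d-2p\le d-N_0=\deg P_0$. So it vanishes, that is, $q'=y+\frac23q\lambda$. Substitution into \eqref{eq:z} gives $27y=8\lambda^2-12\lambda'$. At infinity we have $\lambda=3d/x+O(x^{-2})$, so the coefficient of $x^{-2}$ on the right is $36d(2d+1)\ne0$. This contradicts $\deg y\le-3$.
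\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The range sum is $p$, so $\sum_{m\ge2}(m-1)N_m=N_0$. The two lemmas give
\[
4p-6d\le4\beta\le N_0+3N_2+2N_3+N_4\le d+6(2d+1-p).\qedhere
\]
\end{proof}

\subsection{Plurisubharmonic functions}
We abbreviate plurisubharmonic to psh, and normalise $dd^c\log|z|$ to be the Dirac measure. Let $V\subset\C^{n+1}$ be an irreducible variety of dimension $s$. For a psh function $v$ that is locally bounded apart from isolated poles, $(dd^cv)^s$ is a positive measure on $V$. Away from the poles it does not charge proper subvarieties. We use the following standard facts, see \cite{BT} and \cite[Chapter III]{demailly}.
\begin{enumerate}[label=(P\arabic*)]
\item For locally bounded psh functions on a manifold, these measures converge weakly along almost everywhere increasing limits. If $G=\{v<v'\}$ is relatively compact, then $\int_G(dd^cv')^s\le\int_G(dd^cv)^s$.
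\item Let $v,v'$ be locally bounded psh functions of logarithmic growth on a smooth affine variety. Then $\mass(v)=\int(dd^cv)^s$ is finite, and $v\le v'+C$ implies $\mass(v)\le\mass(v')$ \cite[Theorem 1.16]{BEGZ}.
\item If $v\le v'+C$ near a common isolated pole, then the point mass of $v$ there is at least that of $v'$. If $v$ is a continuous exhaustion, then $(dd^c\max(v,c))^s$ is obtained from $(dd^cv)^s$ by replacing its part on $\{v\le c\}$ by a measure of the same mass on $\{v=c\}$.
\item Give the coordinates $Z_j$ positive rational weights $b_j$. The polynomial functions on $V$ of weighted degree at most $D$ form a space of dimension $(a+o(1))D^s/s!$, where $a$ is the total mass of $\log^+\max|Z_j|^{1/b_j}$. Those of weighted order at least $D$ at the origin have codimension $(e+o(1))D^s/s!$, where $e$ is the point mass of $\log\max|Z_j|^{1/b_j}$ at the origin.
\end{enumerate}
The last fact is the weighted form of the equalities between degree and total mass, and between multiplicity and Lelong number.

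\section{Proof of the main result}
Until Subsection \ref{sub:end} we work with a sequence as in Theorem \ref{thm:moment}. We may assume that $\theta\in(\frac13,\frac12)$ is rational and that the polynomials are not constant. The bound on the range sum gives $\sum\delta_m=1$ and $\bar m\le k$.

\subsection{A differential equation}
For $j<p$ put
\[
z_j=\sum_{i\le j}P^{(i)}(x)\frac{u^i}{i!}.
\]
Then $\deg z_j\le(j+1-\theta)p$. Also $z_j\equiv P(x+u)=P(x)^p\pmod{u^{j+1}}$, so $z_j-P(c)$ vanishes to order at least $j+1$ at each $c\in\F_p$. Finally, $uz_j'=(j+1)(z_{j+1}-z_j)$.

Fix a non-principal ultrafilter on our primes, and embed $\Qb$ into the ultraproduct of the fields $\overline{\F}_p$. Let $\fp\subset\Qb[Z_0,Z_1,\dots]$ consist of the polynomials that vanish at $(z_0,z_1,\dots)$ for almost all $p$. This is a prime ideal, stable under the derivation $Z_j\mapsto(j+1)(Z_{j+1}-Z_j)$. Let $V_n\subset\C^{n+1}$ be the variety of $\fp\cap\Qb[Z_0,\dots,Z_n]$.

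We give $Z_j$ the \emph{degree} $j+1-\theta$, and we give $Z_j-m$ the \emph{order} $j+1$ at the point $q_m=(m,\dots,m)$. Let $a_n$ and $e_n(m)$ be the corresponding constants of (P4) for $V_n$. Counting roots modulo $p$ shows that $(\delta_m)$ has the following property.
\begin{itemize}
\item[(Z)] If $0\ne f\in\Qb[V_n]$ has degree at most $D$ and order at least $\nu_m$ at $q_m$ for finitely many $m$, then $\sum\delta_m\nu_m\le D$.
\end{itemize}
By a comparison of dimensions, (Z) implies that for all finitely supported $\tau_m\ge0$
\begin{equation}\label{eq:vol}
a_n\Big(\sum\delta_m\tau_m\Big)^s\le\sum e_n(m)\tau_m^s,\qquad s=\dim V_n .
\end{equation}

\begin{lemma}
The ideal $\fp$ is not zero.
\end{lemma}
\begin{proof}
Otherwise $s=n+1$, $e_n(m)=1/s!$ and $a_n=\prod_{j=1}^s(j-\theta)^{-1}$. Choosing $\tau_m=(1-m/s)^+$ in \eqref{eq:vol}, we get $(1-k/s)^s\prod_{j\le s}(1-\theta/j)^{-1}\le\sum e^{-m}$. This is false for large $s$.
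\end{proof}

From now on $s$ is the least index such that $\fp$ contains a nonzero polynomial in $Z_0,\dots,Z_s$. Let $\Phi$ be an irreducible one, and put $\Phi_j=\partial\Phi/\partial Z_j$. We have $s\ge1$, since $P$ is not constant. Differentiating $\Phi$ repeatedly expresses every $Z_j$ as a regular function on the smooth affine variety $V^\circ=\{\Phi=0,\ \Phi_s\ne0\}$. Thus $V^\circ$ is an open subset of $V_n$ for all $n\ge s$, and $\dim V_n=s$.

A point of $V^\circ$ gives a power series $y(\tau)=Z_0+\sum_{j\ge1}(Z_j-Z_{j-1})\tau^j$, which solves the differential equation
\begin{equation}\label{eq:ode}
\Phi(Z_0(\tau),\dots,Z_s(\tau))=0,\qquad Z_j(\tau)=\sum_{i\le j}y^{(i)}(\tau)\frac{(1-\tau)^i}{i!}.
\end{equation}
Put $\|Z\|=2+\sum_{j\le s}|Z_j|+|\Phi_s|^{-1}$. By Cauchy's existence theorem,
\begin{equation}\label{eq:cauchy}
y\text{ converges for }|\tau|<\|Z\|^{-C},\qquad\text{and}\qquad |Z_j|\le\|Z\|^{C(j+1)}\ \text{ for all }j.
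\end{equation}
By (P2) the numbers $a_n$ and $e_n(m)$ are bounded in $n$, and $a_n$ increases to a limit $a>0$. Let $n$ run through a sequence along which each $e_n(m)$ has a limit $e(m)$.

\begin{lemma}\label{lem:finite}
Only finitely many $e(m)$ are nonzero.
\end{lemma}
\begin{proof}
On $V^\circ\setminus\{Z_0=m\}$ the functions $g_n=\max_{j\le n}\frac1{j+1}\log|Z_j-m|$ increase almost everywhere to a psh function $g$ of logarithmic growth. If $g\ge0$ everywhere, then (P1)--(P3) give
\[
e_n(m)+\mass(g_n)=\mass(g_n^+)\le\mass(g)\le\liminf_l\mass(g_l),
\]
so $e(m)=0$.

Otherwise $Z_j\to m$ exponentially on an open subset of $V^\circ$. The corresponding solutions $y$ are holomorphic beyond the closed unit disc and satisfy $y(1)=m$. Differentiating them in $s$ local coordinates, we get $s$ independent solutions of the linearisation of \eqref{eq:ode}, all vanishing at $\tau=1$. We may take their orders of vanishing to be $1\le\lambda_1<\dots<\lambda_s$. Let $(c_0:\dots:c_s)$ be the limit of $(\Phi_0:\dots:\Phi_s)(Z(\tau))$ as $\tau\to1$. The leading term of the linearised equation shows that each $\lambda_l$ is a root of
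\[
I(\lambda)=\sum_{j\le s}c_j\sum_{i\le j}(-1)^i\binom\lambda i .
\]
This is a nonzero polynomial of degree at most $s$, hence $\sum c_j=I(0)\ne0$.

Now $(q_m,c)$ lies in the conormal variety of $V_s$. The form $\sum c_j\,dZ_j$ vanishes on every subvariety of the conormal variety, and over the line $Z_0=\dots=Z_s$ it equals $(\sum c_j)\,dZ_0$. So $Z_0$ takes only finitely many values on the part over this line where $\sum c_j\ne0$.
\end{proof}

Fix $\cM=\{0,\dots,M\}$ containing every $m$ with $e(m)>0$. In the limit, \eqref{eq:vol} gives
\begin{equation}\label{eq:vol2}
a\Big(\sum\delta_m\tau_m\Big)^s\le\sum_{m\in\cM}e(m)\tau_m^s
\end{equation}
for all bounded $\tau_m\ge0$. In particular $a\le\sum e(m)$.

\subsection{A family of complex solutions}
The next lemma joins the weights at infinity to the weights at the points $q_m$. Fix a large $K$, depending on $M$ and $\theta$, and put
\[
B_{\rm in}=\max_{j<n}\Big(\frac{|Z_j-Z_n|}{K}\Big)^{\frac1{j+1}},\qquad
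B_{\rm out}=\max_{j\le n}\Big(\frac{|Z_j|}{3^\theta K}\Big)^{\frac1{j+1-\theta}} .
\]

\begin{lemma}\label{lem:glue}
For $r\ge1$ and $n>n_0(r)$ there is a continuous $\sigma\ge0$ on $\C^{n+1}$ such that $\log\sigma$ is psh and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $B_{\rm out}\le\max(\sigma,2)$ and $\sigma=O\big((1+B_{\rm out})^{1+1/r}\big)$.
\item If $\sigma<4$, then $B_{\rm in}\le\sigma$ and $Z_n$ is within $1/r$ of $\cM$.
\item The zeros of $\sigma$ are the $q_m$ with $m\in\cM$, and $\sigma=O(\max_j|Z_j-m|^{1/(j+1)})$ near $q_m$.
\item On compact subsets of $V^\circ$, $\sigma$ is bounded uniformly in $r$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y(\tau)=\sum_{j\le n}y_j\tau^j$, where $y_0=Z_0$ and $y_j=Z_j-Z_{j-1}$. Let $\zeta$ be the sum of the coefficients of $1,\tau,\dots,\tau^n$ in $\prod_{m\in\cM}(y(\tau)-m)$. It has degree at most $n+M+1$. It has order at least $n+1$ at $q_m$, because $(y(\tau)-m)/(1-\tau)\equiv\sum(Z_j-m)\tau^j$ modulo $\tau^{n+1}$ and $y_j$ has order at least $j$. Put
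\[
A=8\max\Big(|\zeta|^{1/n},\ \max_{r\le j\le n}|y_j|^{1/j}\Big).
\]
Suppose that $A\le4$ and $\min(B_{\rm in},B_{\rm out})\le4$. Then $|y(\tau)-y_0|\le C_r$ for $|\tau|\le\frac32$. Since $y(1)=Z_n$, Cauchy's estimates give
\[
\prod_{m\in\cM}|Z_n-m|\le2^{-n}+C_r(1+|Z_n|)^{M+1}(2/3)^n .
\]
For large $n$ this forces $Z_n$ to be within $1/r$ of $\cM$, so $|Z_n|\le M+1$. As $2^\theta<3^\theta<4^\theta$ and $K$ is large, we conclude that
\[
\max(A,B_{\rm in})\le2\ \Rightarrow\ B_{\rm out}<2,\qquad\quad
\max(A,B_{\rm out})\le4\ \Rightarrow\ B_{\rm in}<4 .
\]
Define $\sigma=\max(A,B_{\rm in})$ where this is at most $2$, $\sigma=\max(A,B_{\rm out})$ where this is at least $4$, and $\sigma=\max(A,B_{\rm in},B_{\rm out})$ elsewhere. By the two implications, a single one of these formulas is valid near any given point. Hence $\log\sigma$ is psh. Properties (i)--(iii) follow from the construction, and (iv) follows from \eqref{eq:cauchy}.
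\end{proof}

Let $\cK$ be the set of pairs $(T,Q)$, where $T\in\C$ and $Q(t)=\sum Q_jt^j$, such that
\begin{itemize}
\item $|Q_j|\le C_0(1+|T|)^{1-\theta}$ for all $j$, with a large fixed $C_0$,
\item $Q(T)\in\cM$ if $|T|<1$,
\item the sequence $Z_j=\sum_{i\le j}Q_iT^i$ is a zero of $\fp$.
\end{itemize}
One may think of $t$ and $T$ as independent substitutes for $x$ and $x^p$. We give $\cK$ the product topology. A pair is \emph{generic} if $(Z_j)$ is a zero of no polynomial over $\Qb$ outside $\fp$.

Let $\mu$ be a measure on $\cK$ whose image under $T$ is the area measure $dA$. Write $\mu=\int\mu_T\,dA(T)$ and $\av f(T)=\int f\,d\mu_T$. We call $\mu$ a \emph{family} if $\av v$ is subharmonic for every continuous psh function $v$ of $T$ and finitely many $Q_j$. Here and below, null sets are ignored.

\begin{proposition}\label{prop:family}
We have $\sum e(m)=a$, and there is a family for which the generic pairs have positive measure.
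\end{proposition}
\begin{proof}
Let $r\to\infty$, with $n=n(r)$ as in Lemma \ref{lem:glue}. The measure $(dd^c\log\sigma)^s$ on $V_n$ has total mass at most $(1+1/r)^sa_n$, and it has mass at least $e_n(m)$ at $q_m$. Hence $\sum e(m)=a$, and the mass outside the points $q_m$ is $o(1)$.

For $T\ne0$ let $\mu^r_T$ be the part of $a^{-1}(dd^c\log\max(\sigma,|T|))^s$ on $\{\sigma=|T|\}$. By (P3) its mass is $1+o(1)$. Use the coordinates $Q_j=y_j/T^j$, and let $\mu$ be a weak limit of the measures $\int\mu^r_T\,dA(T)$. By parts (i) and (ii) of Lemma \ref{lem:glue}, it exists and is carried by $\cK$.

We show that $\mu$ is a family. On $V_n\times\C^*$ put $\varphi=\log^+(\sigma/|T|)$ and $\Theta=(dd^c\varphi)^s$. The slice of $\Theta$ at $T$ is $a\mu^r_T$, up to a mass $o(1)$. Since $\log|T|$ is harmonic, $(dd^c\varphi)^{s+1}$ is obtained by integrating the uniform measures on the circles $|T|=\sigma>0$ against $(dd^c\log\sigma)^s$. So its mass is $o(1)$. Let $\chi(T)\ge0$ be a test function on $\C^*$, and let $v$ be as in the definition of a family. After adding a constant, we have $0\le v<B$ on $\{\varphi\le1\}$ near the support of $\chi$, with $B$ independent of $r$. Let $\tilde v$ equal $\max(v,B\varphi)$ on $\{\varphi\le1\}$ and $B\varphi$ elsewhere. Then $\tilde v$ is psh, and
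\[
\int(\tilde v-B\varphi)\,dd^c\chi\wedge\Theta\ge-B\int\chi\,(dd^c\varphi)^{s+1}=o(1).
\]
In the limit we get $\int\av v\,\Delta\chi\,dA\ge0$. The point $T=0$ is removable, as $\av v$ is locally bounded.

Next fix $f\in\Qb[Z_0,\dots,Z_s]\setminus\fp$ and let $2\le|T|\le3$. Put $\psi=\frac1{2s+2}\log^+\max_{j\le s}|Z_j|$ and $v_r=\log\max(\sigma,|T|)$. Then $v_r\ge\max(0,2\psi-C)$. For small $\varepsilon>0$ and any $C_1$, the sets
\[
G_r=\{v_r<\psi+\varepsilon\log|f\Phi_s|+C_1\}
\]
therefore lie in a fixed compact subset of $V^\circ\setminus\{f=0\}$. By part (iv), for large $C_1$ each of them carries half of the mass of $\psi$. So (P1) gives $\int_{G_r}(dd^cv_r)^s\ge\frac12\mass(\psi)$. Hence $\mu\{f\ne0,\ 2\le|T|\le3\}\ge c$, where $c>0$ does not depend on $f$. These $f$ form a countable set closed under multiplication, and every polynomial outside $\fp$ divides one of them modulo $\fp$. Thus the generic pairs have measure at least $c$.
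\end{proof}

The families form a compact metrisable convex set. By Choquet's theorem, some \emph{extreme} family gives positive measure to the generic pairs. We fix such a $\mu$.

For open $U\subset\C$ we define two classes $\cA(U)$ and $\cP(U)$ of functions on $\{T\in U\}$. They are the smallest classes that contain the polynomials, respectively the continuous psh functions, in $T$ and finitely many $Q_j$, that are closed under locally bounded almost everywhere limits, and in which membership is local in $T$. A monotone class argument gives the following rules.
\begin{itemize}
\item $\cA$ is an algebra, $\cP$ is a convex cone closed under maxima, and a continuous psh function of elements of $\cA$ belongs to $\cP$.
\item If $v\in\cP$, then $\av v$ is subharmonic. Applying this to $(v-c)^+$ gives the maximum principle for the essential supremum of $v$.
\item If $f\in\cA$, then $\av f$ is holomorphic, because $\av f$ and $T\av f$ are harmonic.
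\end{itemize}
In particular, the function $m=Q(T)$ on $\{|T|<1\}$ lies in $\cA$, and its distribution under $\mu_T$ does not depend on $T$.

\begin{lemma}\label{lem:liouville}
Every bounded function in $\cP(\C)$ or $\cA(\C)$ is constant. Moreover, $m$ takes the value $c$ with probability $\delta_c$, for every $c\ge0$.
\end{lemma}
\begin{proof}
Let $v\in\cP(\C)$ be bounded. Then $\av{(v-c)^+}$ is constant for all $c$, hence so is $\mu_T\{v>c\}$. If $v$ is not constant, choose $c$ such that $\{v=c\}$ is null but $\{v<c\}$ and $\{v>c\}$ are not. For $0\le g\in\cP$ and $L\to\infty$ we have
\begin{align*}
\max(g,L(v-c))-L(v-c)^+&\to g\mathbf 1_{v<c},\\
(g+L(v-c))^+-L(v-c)^+&\to g\mathbf 1_{v>c}.
\end{align*}
So the restrictions of $\mu$ to the two sets are multiples of families, which contradicts extremality. For $\cA(\C)$ take real and imaginary parts.

Let $\delta'$ be the distribution of $m$. We check that it has property (Z). Let $f$ be as in (Z). The function $\mathbf 1_{f\ne0}=\lim\frac1L\log^+(e^L|f|)$ is constant by the first part, so $f\ne0$ almost everywhere. We have $f=O(|T|^D)$ at infinity and $f=O(|T|^{\nu_m})$ near $T=0$. Consider the averages over the circles $|T|=r<1$ of
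\[
\av{\max(\log|f|,-L)}\qquad\text{and}\qquad\av{\max(\log|f|-\nu_m\log|T|,-L)}.
\]
As functions of $\log r$, the first has slope at most $D$ and the second is non-decreasing. Their difference tends to $(\sum\delta'_c\nu_c)\log r$ as $L\to\infty$. This proves (Z).

Thus both $\delta$ and $\delta'$ satisfy \eqref{eq:vol2}, with equality when every $\tau_c$ is $1$. Differentiating there gives $\delta_c=e(c)/a=\delta'_c$.
\end{proof}

This proves the first assertion of Theorem \ref{thm:moment}. It remains to compute the third moment of $m$.

\subsection{Analytic continuation}
Suppose that a holomorphic function $Q(t)$ on a disc $D$ is assigned to almost every point of $\cK$. We call it \emph{admissible} if $Q(t)\in\cA(\C)$ for each $t$, if $Q(t)=O((1+|T|)^{1-\theta})$ locally uniformly in $t$, and if $m=Q(T)\in\cM$ whenever $T\in D$. The original $Q$ is admissible on the unit disc.

\begin{lemma}\label{lem:cont}
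Let $Q$ be admissible near $t$. Its radius of convergence $\rho$ at $t$ is almost everywhere constant, $Q$ is admissible on the whole disc of convergence, and
\begin{equation}\label{eq:apriori}
|Q(t)|\le C\Big(1+\frac{|T-t|}{\rho}\Big)^{1-\theta},\qquad C=C(M,\theta).
\end{equation}
\end{lemma}
\begin{proof}
Move the centre to $0$. For each $R$, the function $\limsup\frac1j\log^+(|Q_j|R^j)$ is bounded and lies in $\cP(\C)$, so $\rho$ is constant. For the same reason $\prod_{c\in\cM}(Q(t)-c)/(T-t)$ has a constant radius of convergence. Looking at large $T$, we see that this radius is at least $\rho$. Hence $m=Q(T)\in\cM$ for $|T|<\rho$.

Let $Z_j=\sum_{i\le j}Q_iT^i$. Locally on $|T|<\rho$, for small $\varepsilon$, the functions $\max(\frac1j\log|Z_j-c|,-\varepsilon)$ tend to $-\varepsilon\mathbf 1_{m=c}$. So $-\mathbf 1_{m=c}\in\cP$ there. Put
\[
w_j=T^{-j-1}Z_j,\qquad h_j=T^{-j-1}(Z_j-m).
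\]
Near $T=0$ we have $h_j\in\cA$. Elsewhere $|h_j|=\max_c(|w_j-cT^{-j-1}|-L\mathbf 1_{m\ne c})$ locally, for large $L$. Thus $|h_j|\in\cP$ on $|T|<\rho$. Also $|T|^\theta|w_j|\in\cP(\C^*)$ is bounded at infinity.

For $r_1<r_2<\rho$ let $A=\sup_{|T|>r_1}|T|^\theta|w_j|$ and $B=\sup_{|T|<r_2}|h_j|$. The maximum principle gives
\[
A\le r_1^\theta(B+Mr_1^{-j-1}),\qquad B\le r_2^{-\theta}A+Mr_2^{-j-1}.
\]
As $(r_1/r_2)^\theta<1$, we get $r_1^{-\theta}A+B\le Cr_1^{-j-1}$, where $C$ depends only on $M$, $\theta$ and $r_2/r_1$. Since $Q_j=(Z_j-Z_{j-1})/T^j$, it follows that $|Q_j|\le Cr_1^{-j}(1+|T|/r_1)^{1-\theta}$. This proves the remaining claims.
\end{proof}

If the original $Q$ has $\rho=\infty$, then the last estimate and Lemma \ref{lem:liouville} show that $m$ is constant, and we are done. So we assume $\rho<\infty$.

Let $\Omega$ be the Riemann surface of all admissible germs obtained by continuing the original germ $z_0$. For $z\in\Omega$ we write $t=t(z)$ for its centre, $\rho(z)$ for its radius, $Q(z)\in\cA(\C)$ for its value, and $m_z$ for the function $m$ that it defines near $T=t$. Every $m_z$ has distribution $(\delta_c)$. Locally $\rho$ is the distance from a closed subset of $\C$, so $\log(1/\rho)$ is subharmonic.

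The next lemma uses that the values are integers. The end of its proof is the classical argument of Kronecker and Szeg\H{o} for integer sequences with a spectral gap.

\begin{lemma}\label{lem:turns}
There is an $n$ with the following property. If a germ in $\Omega$ continues to the disc $|\omega|<n$, where $t=b+re^\omega$ and $r\ne0$, then this continuation has period $4\pi i$.
\end{lemma}
\begin{proof}
Take counterexamples with $n\to\infty$, and normalise $b=0$ and $r=1$. For $T$ near $1$, let $m_j$ be the function $m$ of the germ at $\omega=2\pi ij$. If $m_2=m_0$ near $T=1$, then for small $\omega$ the function $(Q(\omega+4\pi i)-Q(\omega))/(T-e^\omega)$ lies in $\cA(\C)$ and vanishes at infinity, so it is zero. Hence $m_2\ne m_0$ on a set of positive measure over every neighbourhood of $1$.

Let $\eta$ be a test function on $(0,\theta)$, and put
\[
E(\omega)=\int\eta(\lambda)e^{-\lambda\omega}d\lambda,\qquad
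J_\pm=\frac1{2\pi i}\int_{\pm(L+2)-in/2}^{\pm(L+2)+in/2}E(\omega)\frac{Q(\omega)e^\omega}{e^\omega-T}\,d\omega .
\]
The function $E$ decays rapidly on vertical lines. Fix $L$ and let $|\log|T||\le L+1$. By the residue theorem and \eqref{eq:apriori}, $J_+-J_-=\Sigma+o(1)$, where $\Sigma$ is the sum of $E(\omega)Q(\omega)$ over the solutions of $e^\omega=T$ with $|\operatorname{Im}\omega|\le n/2$. At these points $Q(\omega)\in\cM$, so $|\Sigma|\le CL^2\max_{\lambda\in\operatorname{supp}\eta}|T|^{-\lambda}$.

Put $A=\sup_{|T|>e^{-L}}|T|^\theta|J_-|$ and $B=\sup_{|T|<e^L}|J_+|$. For some $c=c(\eta)>0$, the maximum principle gives
\[
A\le e^{-\theta L}B+CL^2e^{-cL}+o(1),\qquad B\le e^{-\theta L}A+CL^2e^{-cL}+o(1).
\]
Since $L$ is arbitrary, $\Sigma\to0$ uniformly near $T=1$ as $n\to\infty$.

Choose points with $T\to1$ and $m_2\ne m_0$, and pass to a limit, using a countable dense set of functions $\eta$. We obtain a bounded integer sequence $(m_j)_{j\in\mathbb Z}$ with $m_2\ne m_0$, such that the distribution $\sum m_je^{-2\pi ij\lambda}$ vanishes on $(0,\theta)$. By conjugation it also vanishes on $(-\theta,0)$. Its part supported at $0$ comes from a constant sequence. So, with $\mathsf S$ denoting the shift, $(1-\mathsf S)m$ has its spectrum in $[\theta,1-\theta]$. There $|1+e^{2\pi i\lambda}|<1$, because $\theta>\frac13$. Thus $(1+\mathsf S)^N(1-\mathsf S)m\to0$ uniformly, and being an integer sequence it vanishes for some $N$. By boundedness $(1-\mathsf S^2)m=0$, a contradiction.
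\end{proof}

We now show that $\Omega$ has few singularities. Put $Z_j(z)=\sum_{i\le j}Q^{(i)}(z)(T-t)^i/i!$. Fix $z_1\ne z_0$ so close to $z_0$ that $\Phi_s(Z(z_1))$ is not almost everywhere zero. For large $R$, let $\Omega_R$ be the component of $\{|t|<R\}$ containing $z_0$. We have $\rho\le2R$ on $\Omega_R$, since otherwise $\Omega_R$ would be the whole disc and $\rho(z_0)\ge R$. Let $g$ be the Green function of $\Omega_R$ with pole $z_1$. The constants below may depend on $z_1$, but not on $R$ unless we say so.

\begin{proposition}\label{prop:green}
We have $\displaystyle\int_{\Omega_R}g\,\Delta\log\frac1\rho\le C\log R$.
\end{proposition}
\begin{proof}
We work on the universal cover of $\Omega_R\setminus\{t=0\}$, based at $z_1$. It suffices to find a superharmonic function $S\ge\log(R/\rho)$ on it with $S(z_1)\le C\log R$. Indeed, the Riesz decomposition of $S-\log(R/\rho)$ then gives the claim.

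\smallskip\noindent\emph{Step 1: a potential.} Put
\[
G=\int_{z_0}^z\frac{Q\,dt}{T-t},\qquad U=\re G,
\]
where the path begins with the segment from $z_0$ to $z_1$. When $T$ is near the path, the integrand is $m/(T-t)$ plus an element of $\cA$, and $m$ is real. So $U$ is locally the real part of an element of $\cA$, apart from the singular terms $-m_z\log|T-t(z)|$ at $T=t(z)$ and $m_{z_0}\log|T|$ at $T=0$.

Let $S_i=\sup_{|T|>iR}|U|$. By the maximum principle, for $|T|\le3R$,
\begin{equation}\label{eq:U}
|U|\le S_3+M\log\frac{4R}{|T-t|}+M\log\frac{4R}{|T|},
\end{equation}
so $S_2\le S_3+M\log8$. On $|T|>R$ we have $G\in\cA$ and $G=O(|T|^{-\theta})$. Apply the maximum principle on $|T|>2R$ to $|T|^\theta|\tan(\pi G/(4S'))|$, and let $S'\downarrow S_2$. We get $S_3\le\frac4\pi\arctan\big((2/3)^\theta\big)S_2$. The factor is less than $1$, so $S_3\le C$, uniformly in $z$ and $R$.

\smallskip\noindent\emph{Step 2: a harmonic function.} Put $\ell=\log\frac{|t|}{2|T-t|}$, and let $E_\ell f$ be the average of $\av f$ over the circle with a given value of $\ell$. Near $T=t$ we have $U=m_z\ell+\re\gamma_z$, where $\gamma_z\in\cA$ can locally be chosen holomorphic in $z$. Therefore $\Gamma(z)=\re\av{m_z\gamma_z}(t(z))$ is harmonic in $z$. Define
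\[
W=\max_{c\in\cM}\Big(cU-\frac{c^2\ell}2\Big),\qquad
\cD(\ell)=E_\ell W-\frac\ell2\av{m_z^2}-\Gamma(z).
\]
Here $W\in\cP$ away from $T=0,t$, so $\cD$ is convex for $\ell\ge0$. For large $\ell$ the maximum is attained at $c=m_z$, so $\cD(\ell)=0$. Thus $\cD$ is non-negative and non-increasing. By \eqref{eq:U},
\[
\cD(0)+\log\frac{2R}{|t|}\le H(z):=C\log\frac{2R}{|t|}-\Gamma(z).
\]
The function $H$ is harmonic, and $H(z_1)\le C\log R$.

\smallskip\noindent\emph{Step 3: the derivatives.} Fix $j\le s$, and put $N=j+1$, $f=Z_j(z)$ and $X=\log|f|$. Then $f-m_z=O(|T-t|^N)$ near $t$, and $f=O(|T|^{N-\theta})$ at infinity. For $L>0$ consider the following element of $\cP$:
\[
\Psi=\max\Big(L+2NW,\ \max_{c\in\cM}\big(\log|f-c|+N\ell+2N(cU-\tfrac12c^2\ell)\big)\Big).
\]
Near $T=t$ we have $cU-\frac12c^2\ell=W-\frac12(c-m_z)^2\ell+O(1)$, so $\Psi-2NW$ is bounded there. Put $b(\ell)=E_\ell(\Psi-2NW-L)$. Then $b+2N\cD$ is convex and bounded for $\ell\ge0$, hence non-increasing. Moreover,
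\[
\big|b(\ell)-E_\ell(X+N\ell-L)^+\big|\le Me^{N\ell-L}.
\]
Let $\phi(c)=E_0(X-c)^+$. Subharmonicity at $T=t$ and at $T=\infty$ gives, for $\ell\ge0$,
\[
E_\ell(X-c)^+\le\phi(c)\le E_\ell\big(X+(N-\theta)\ell-c\big)^+ .
\]
Take $L=(N+1)\lambda$ and $\varepsilon=\theta/(2N)$, and compare the levels $\ell=\varepsilon\lambda$ and $\ell=\lambda$. We obtain
\[
\phi(L-\theta\lambda)-\phi(L-\tfrac12\theta\lambda)\le2N\big(\cD(\varepsilon\lambda)-\cD(\lambda)\big)+2Me^{-\lambda}.
\]
The function $\phi$ is convex, has slope in $[-1,0]$, and vanishes for large $c$. So the left side is at least $-\frac12\theta\lambda\phi'(L)$. Divide by $\lambda$ and integrate over $\lambda\ge1$. Since $\int_0^\infty(\cD(\varepsilon\lambda)-\cD(\lambda))\,d\lambda/\lambda=\cD(0)\log(1/\varepsilon)$, we get $\phi(0)\le C(1+\cD(0))$.

The function $\av{\log^+|f|}$ is non-negative and subharmonic, and its circle averages have slope at most $N$ in the logarithm of the radius. Poisson's inequality on $|T-t|\le4R$ now gives
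\begin{equation}\label{eq:jets}
\av{\log^+|Z_j(z)|}\le CH(z)\qquad(|T|\le R,\ j\le s).
\end{equation}

\smallskip\noindent\emph{Step 4: the radius.} Fix a set of positive measure on which $T$ and $1/\Phi_s(Z(z_1))$ are bounded. Let $Y(z)$ be the average of $\log|\Phi_s(Z(z))|$ over this set. It is subharmonic, and finite at $z_1$. The function $\tau\mapsto Q(t+\tau(T-t))$ solves \eqref{eq:ode}, so \eqref{eq:cauchy} gives, almost everywhere on $\cK$,
\[
\log\frac1{\rho(z)}\le C+\log\frac1{|T-t|}+C\sum_{j\le s}\log^+|Z_j(z)|-C'\log|\Phi_s(Z(z))| .
\]
Averaging and using \eqref{eq:jets}, we see that $S=\log R+CH-C'Y$ has the required properties.
\end{proof}

\subsection{The third moment}
We measure distances on $\Omega$ in the complete metric $|dt|/\rho$. In this metric balls of bounded radius have bounded area, and Harnack's inequality holds on them uniformly.

A \emph{neck} is a subset of $\Omega$ that covers an annulus $r_1<|t-b|<r_2$ with one or two sheets, and on which $\frac12\le\rho/|t-b|\le2$. If $r_1=0$, we call its centre an \emph{isolated singularity}. Put $\kappa=\log(|t|/\rho)$, and let $\Omega'_R$ be the part of $\Omega_R$ over $|t|\le\sqrt R$.

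\begin{lemma}\label{lem:necks}
For large $R$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\int_{\Omega'_R}|\nabla g|\rho^{-1}dA<\infty$.
\item For $\varepsilon>0$, the set $\Omega'_R\cap\{g\ge\varepsilon\}$ becomes relatively compact when the isolated singularities are filled in.
\item $\int_{\Omega'_R\cap\{\kappa\ge L\}}\kappa e^{-\kappa}g\rho^{-2}dA\le CLe^{-L}\log R$ for $L\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $n\ge100$ as in Lemma \ref{lem:turns}. Call $z$ \emph{thin} if, for some $b$, it continues to the disc $|\omega|<n$, where $t'=b+(t-b)e^\omega$, and $0.99\le\rho/|t'-b|\le1.01$ on that disc.

We claim that $z$ is thin if $\Delta\log(1/\rho)$ has sufficiently small mass on the ball of radius $2n$ about $z$. A distance function with harmonic logarithm equals $|h|$, with $h$ holomorphic and $|h'|=1$, so it has the form $|t'-b|$. By compactness, small mass on the disc $|t'-t|<\rho/4$ makes $\rho$ uniformly close to such a function there. Applying this to boundedly many overlapping discs along each radius of $|\omega|<n$ proves the claim.

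Fix a small $c=c(n)>0$. Let $\cT$ consist of the points of $\Omega_R$ over $|t|\le R/2$ that are within distance $10$ of $z_1$, of a point with $\rho\ge cR$, or of a point that is not thin. Then
\begin{equation}\label{eq:thick}
\int_{\cT}g\rho^{-2}dA\le C\log R .
\end{equation}
For points near $z_1$ or with $\rho$ comparable to $R$, this holds because the sum of $g$ over all sheets is at most the Green function of the disc $|t|<R$. For the other points it follows from the claim, Harnack's inequality and Proposition \ref{prop:green}.

By Lemma \ref{lem:turns}, a thin point lies on the middle circle of a one- or two-sheeted annulus $e^{-10}<|t'-b|/|t-b|<e^{10}$. Starting from a point of $\Omega'_R\setminus\cT$, follow these annuli inwards and outwards until a collar of width $1$ lies in $\cT$. Inwards this may never happen. When the radius is halved, the centre moves by at most a twentieth of the radius, so the annuli combine into a single neck. Thus $\Omega'_R\setminus\cT$ is covered, with bounded overlap, by necks whose end collars lie in $\cT$.

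On a neck $g$ is bounded, positive and harmonic. In the coordinate $\log(t-b)$ it is a linear function of the real part, plus terms that decay exponentially away from the ends. Hence on each neck $\sup g+\int|\nabla g|\rho^{-1}dA$ is at most a constant times the integral of $g\rho^{-2}$ over its end collars. By \eqref{eq:thick}, the sum of these quantities over all the necks is $O(\log R)$.

On $\cT$ we have $|\nabla g|\le Cg/\rho$ away from $z_1$, so (i) follows. Only finitely many of the necks, and finitely many disjoint unit balls centred in $\cT$, meet $\{g\ge\varepsilon\}$, which gives (ii). On the part of a neck where $\kappa\ge2$ we have $\kappa=\log(|b|/|t-b|)+O(1)$. So a neck contributes $O(Le^{-L}\sup g)$ to (iii), and $\cT$ is handled by \eqref{eq:thick}.
\end{proof}

At an isolated singularity over $b$ we have an expansion
\[
Q=\sum_if_i\,(t-b)^{i/2},\qquad f_i\in\cA(\C),\quad f_i=O\big((1+|T|)^{1-\theta}\big).
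\]
By \eqref{eq:apriori}, $f_i=0$ for $i<-1$. We call $f_{-1}$ a \emph{polar coefficient} at $b$. Cauchy's estimate on the circle $|t-b|=|T-b|$, together with \eqref{eq:apriori}, gives
\begin{equation}\label{eq:polar}
f_{-1}=O(|T-b|^{1/2})\qquad\text{as }T\to b .
\end{equation}
The function $\av{Q(z)}$ is entire and $o(|T|)$, so it equals its value $\bar m$ at $T=t$. Put $Q^0=Q-\bar m$. The next lemma says that $Q^0$ lies in the weak span of the polar coefficients.

\begin{lemma}\label{lem:span}
Let $\psi$ be a bounded function on $\cK$ that vanishes for large $|T|$, and put $F(z)=\int\psi\,Q^0(z)\,d\mu$. If $F$ is bounded near every isolated singularity, that is, if $\int\psi f\,d\mu=0$ for every polar coefficient $f$, then $F=0$.
\end{lemma}
\begin{proof}
First, $F(z)\to0$ when $|t|\to\infty$ with $\kappa$ bounded above. Indeed, by \eqref{eq:apriori} the functions $Q^0(z)$ are then uniformly bounded on $|T|\le|t|$. Any weak limit of them is a bounded element of $\cA(\C)$, by Mazur's lemma. It has average $0$, so it vanishes by Lemma \ref{lem:liouville}.

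Fix $\alpha>0$ and put $v=\log^+(|F|/\alpha)$. This function is subharmonic, also across the isolated singularities. By \eqref{eq:apriori}, $v\le C+\log^+((1+|t|)/\rho)$. Let $\chi(t)$ be a smooth cut-off that equals $1$ for $|t|\le R^{1/4}$ and $0$ for $|t|\ge R^{1/2}$, with $|t||\nabla\chi|+|t|^2|\Delta\chi|\le C/\log R$. Put $g_\varepsilon=(g-\varepsilon)^+$, and let $\omega_\varepsilon$ be the part of $\Delta g_\varepsilon$ on $\{g=\varepsilon\}$. By Lemma \ref{lem:necks}(ii) we may test $\Delta v\ge0$ against $\chi g_\varepsilon$. This gives
\begin{equation}\label{eq:test}
2\pi v(z_1)\le\int\chi v\,d\omega_\varepsilon+\int v\,\big(2|\nabla\chi||\nabla g|+g|\Delta\chi|\big)\,dA .
\end{equation}

For fixed $R$, the first integral tends to $0$ as $\varepsilon\to0$ through generic values. To see this, note that $\chi v\le Ch$, where $h=\chi\cdot(1+\log^+(R/\rho))$ satisfies $|\nabla h|\le C_R/\rho$. By Green's formula and Lemma \ref{lem:necks}(i),
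\[
\int h\,d\omega_\varepsilon=2\pi h(z_1)-\int_{g>\varepsilon}\nabla h\cdot\nabla g\,dA\ \longrightarrow\ 2\pi h(z_1)-\int\nabla h\cdot\nabla g\,dA .
\]
The last expression vanishes if $h$ is replaced by the compactly supported function $\min(h,(N-\operatorname{dist}(z_1,\cdot))^+)$. By dominated convergence as $N\to\infty$, it vanishes for $h$ too.

Now fix $L$ and take $R$ so large that $v=0$ wherever $|t|\ge R^{1/4}$ and $\kappa\le L$. Using $|\nabla g|\le Cg/\rho$ and Lemma \ref{lem:necks}(iii) in \eqref{eq:test}, we obtain
\[
v(z_1)\le\frac C{\log R}\int_{\Omega'_R\cap\{\kappa\ge L\}}\kappa e^{-\kappa}g\rho^{-2}dA\le CLe^{-L}.
\]
Let $L\to\infty$ and then $\alpha\to0$. We get $F(z_1)=0$ for every $z_1\ne z_0$ near $z_0$, so $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Since $3(1-\theta)<2$, the average of a product of three elements of $\cA(\C)$ of growth $O(|T|^{1-\theta})$ is a polynomial in $T$ of degree at most $1$.

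Let $f$ and $f'$ be polar coefficients at $b$ and $b'$. We claim that $\av{ff'Q^0(z)}=0$ for all $z$. By \eqref{eq:polar} this polynomial vanishes at $b$ and at $b'$, which settles the case $b\ne b'$. If $b=b'$, then $h=ff'/(T-b)$ is locally bounded and $\av{hQ^0(z)}$ does not depend on $T$. So it is a function $F(z)$ of the form considered in Lemma \ref{lem:span}. Evaluating it at points $T$ close to $t(z)$, where \eqref{eq:apriori} bounds $Q^0(z)$, we see that $F$ is bounded as long as $t$ is bounded. Hence $F=0$, as claimed.

Let $\chi(T)$ be any test function. Lemma \ref{lem:span} with $\psi=\chi fQ^0(z_0)$ now gives $\av{fQ^0(z_0)^2}=0$ for every polar coefficient $f$. A further application, with $\psi=\chi Q^0(z_0)^2$, gives $\av{Q^0(z_0)^3}=0$. By Lemma \ref{lem:liouville}, the value of this function at $T=0$ is $\sum\delta_m(m-\bar m)^3$.
\end{proof}

\subsection{Uniqueness}\label{sub:end}
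\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $d\ge\dd$ by Lemma \ref{lem:counts}. For $d=\dd$ and $p\ge520219910$ the list is the main theorem of \cite{KMNS}. Suppose that for some $\theta>\frac13$ and infinitely many $p$ there is a polynomial of range sum $p$ with $\dd<d\le(1-\theta)p$. Pass to a subsequence along which the limits $\delta_m$ exist. Then $\bar m\le1$, and Lemma \ref{lem:counts} gives
\[
\theta\le\delta_0\le1-\theta,\qquad\delta_2\le1-2\theta .
\]
Put $F_2=\sum m(m-1)\delta_m$ and $F_3=\sum m(m-1)(m-2)\delta_m$. Both are non-negative, and Theorem \ref{thm:moment} says that
\[
F_3=(1-\bar m)\big(\bar m(2\bar m-1)-3F_2\big).
\]

\textbf{Case I:} $\bar m=1$. Then $\delta_m=0$ for $m\ge3$, and so $\delta_0=\delta_2$. This gives $\theta\le1-2\theta$, a contradiction.

\textbf{Case II:} $\bar m<1$. Put $\gamma=\sum_{m\ge2}(m-1)\delta_m$. Then
\[
\delta_0=1-\bar m+\gamma,\qquad0\le\gamma\le\frac{F_2}2\le\frac{\bar m(2\bar m-1)}6 .
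\]
Since $\delta_0<1$, we have $\bar m>0$, and hence $\bar m\ge\frac12$. From $\frac13<\delta_0\le\frac16(2-\bar m)(3-2\bar m)$ we get $\bar m<\frac34$. On the interval $[\frac12,\frac34]$, convexity gives
\[
\delta_0+4\gamma\le1-\bar m+\tfrac56\bar m(2\bar m-1)\le\tfrac9{16}.
\]
On the other hand, Lemma \ref{lem:two}(ii) gives $\delta_0+4\gamma\ge2\theta>\frac23$, a contradiction.
\end{proof}

\section{The cubic construction}
The constant $\frac23$ is attained by a projection polynomial of a cubic curve.

\begin{proposition}\label{prop:cubic}
Let $p\ge5$, and let $P(c)$ be the number of $x\in\F_p$ with $x^3+x=c$. Then $P$ has range sum $p$ and degree $\lfloor2\frac{p-1}3\rfloor$.
\end{proposition}
\begin{proof}
The range sum counts every $x\in\F_p$ once. We have $\deg P=p-1-j$, where $j$ is the least exponent for which
\[
\sum_{c\in\F_p}c^jP(c)=\sum_{x\in\F_p}(x^3+x)^j
\]
is nonzero. This sum vanishes if $3j<p-1$. If $p\equiv1\pmod3$ and $j=\frac{p-1}3$, it equals $-1$. If $p\equiv2\pmod3$ and $j=\frac{p+1}3$, it equals $-j$, because the coefficient of $x^{p-1}$ in $(x^3+x)^j$ is $j$.
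\end{proof}

For $p\equiv2\pmod3$ and $p\ge11$ this degree is $\frac{2p-4}3$, which lies strictly between $\dd$ and $\frac23(p-1)$. So $C=\frac23$ does not work in Problem \ref{prob}, whereas by Theorem \ref{thm:main} every smaller constant works for large $p$.

\section{Concluding remarks and open problems}
We have shown that the second smallest degree of a non-constant polynomial of range sum $p$ is $(\frac23-o(1))p$. The third moment does not vanish for the polynomial of Proposition \ref{prop:cubic}, so Theorem \ref{thm:moment} cannot be extended to $\theta=\frac13$. Removing the error term therefore needs a further idea.

\begin{problem}
Is the second smallest degree equal to $\lfloor2\frac{p-1}3\rfloor$ for all large $p$?
\end{problem}

Theorem \ref{thm:moment} applies to every range sum $kp$, but for $k>1$ the third moment alone does not determine the polynomial. For example, $2+x^{\dd}+(x-1)^{\dd}$ has range sum $2p$.

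\begin{problem}
Fix $k$ and $\varepsilon>0$. For large $p$, is every polynomial of range sum $kp$ and degree at most $(\frac23-\varepsilon)p$ a linear combination of $1$ and boundedly many translates of $x^{\dd}$?
\end{problem}

\end{document}
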